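# A short proof that the tracial Rokhlin property preserves comparison, real rank zero and stable rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Wang proved that simple unital C\*-algebras with real rank zero, stable rank one and strict comparison of projections form a class closed under crossed products by cocycle actions of countable amenable groups with the tracial Rokhlin property. We give a short proof, including his separate statements about comparison and real rank. The complement of the Rokhlin towers is dominated by an explicit small projection over the tower algebra, so the remaining trace comparisons can be made in that algebra. One triangular matrix then gives both rank statements.

## 1. The theorem and earlier proofs

Write $T(A)$ for the tracial states of a unital C\*-algebra $A$, extended without normalization to matrices. "Over $A$" means "in a matrix algebra over $A$", and $\precsim$ denotes Cuntz subequivalence. Consider two properties.

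**(C)** If $p,q$ are projections over $A$ and $\tau(p)<\tau(q)$ for all $\tau\in T(A)$, then $p\precsim q$.

**(I)** For every positive $a$ over $A$ and every $\varepsilon>0$, there is a projection $q$ over $A$ with $(a-\varepsilon)_+\precsim q\precsim a$.

Property (C) is strict comparison of projections. It forces $T(A)\ne\emptyset$, since otherwise $1\precsim0$. Property (I) follows from real rank zero (Lemma 1).

Let $(\alpha,u)$ be a cocycle action of a countable discrete amenable group $G$ on $A$. The crossed product $B=A\rtimes_{\alpha,u}G$ is the universal C\*-algebra generated by $A$ and unitaries $\lambda_g$ with
$$\lambda_1=1,\qquad \lambda_ga\lambda_g^*=\alpha_g(a),\qquad \lambda_g\lambda_h=u(g,h)\lambda_{gh}.$$
Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $A^\omega\subset B^\omega$ be the norm ultrapowers.

The action has the *tracial Rokhlin property* [W, Definition 2.1] if the following holds. For every finite $K\subset G$, every $\varepsilon>0$ and every nonzero $z\in A_+$, there are finitely many finite sets $S_i\subset G$ and projections $e_i\in A^\omega\cap A'$ such that:

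- $|S_i\cap\bigcap_{k\in K}kS_i|\ge(1-\varepsilon)|S_i|$;
- the projections $e_{i,g}=\alpha_g(e_i)$, for all $i$ and all $g\in S_i$, are mutually orthogonal;
- if $e$ is their sum, then $1-e$ is represented by a sequence of positive elements, each $\precsim z$.

**Theorem.** *Let $A$ be a simple, unital, infinite-dimensional C\*-algebra satisfying (C) and (I). Let $(\alpha,u)$ be a cocycle action of a countable discrete amenable group $G$ on $A$ with the tracial Rokhlin property, and let $B=A\rtimes_{\alpha,u}G$.*

1. *$B$ satisfies (C) and is simple.*
2. *If $A$ has real rank zero, so does $B$.*
3. *If $A$ has stable rank one, so does $B$.*

This contains Theorems 4.2, 5.3 and 5.6 of [W]. The first of these also assumes separability and almost divisibility of projections, which we do not need.

Infinite dimensionality is assumed in [W, Lemma 5.1] and follows from almost divisibility. It excludes only a degenerate case. On a matrix algebra, a nonzero $e_i$ equals $1$, so nonzero towers for all $K,\varepsilon$ force $G=\{1\}$. For $A=\mathbb C$, the zero towers must be excluded in any version of the theorem.

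### Earlier work

Osaka and Phillips [OP] proved the permanence theorem for $\mathbb Z$, and Archey [Ar] proved it for finite groups. Wang [W] simplified and extended the method of [OP]. His is the simplest previous proof of the full statement that I know. After lifting the towers to $B$ with error estimates, it uses:

- a theorem comparing projections of $A$, inside $B$, by invariant traces [OP, Proposition 2.4];
- a lemma placing nonzero positive elements of $A$ below those of $B$ [HO, Lemma 5.1];
- a description of all traces on $B$ [W, Corollary 3.6];
- for real rank, a construction of almost commuting projections [OP, Lemma 4.4];
- for stable rank, a separate argument based on an adaptation of [OP, Lemma 5.2] and on Rørdam's approximation by zero divisors.

Elliott, Li, Niu and Wang [ELNW] have recently developed a broader theory for towers of positive elements. It constructs almost central approximations (Theorem C there) and transfers comparison to the crossed product. It then obtains the two rank properties from separate permanence theorems, which assume strict comparison of positive elements (Theorems J and K). Their Theorem L gives stable rank one for infinite groups from a relative comparison hypothesis. We do not recover their results for positive towers.

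### What is new

The contribution is the proof. It uses none of the five ingredients listed above and no permanence theorem for tracial approximation. Three observations make them unnecessary.

1. For a suitable small projection $z\in A$, one has $1-e\precsim ze$ already in $A^\omega$. The projection $ze$ belongs to the tower algebra $D$ and is small for every trace of $D$. Thus no comparison theorem for invariant traces is needed.
2. Let $p$ be the sum of the interior levels of the towers. A vector in the range of $p$ is almost killed by $x$ if it lies in the low spectral part of $px^*xp$. Using this element instead of $pxp$ removes the need for $p$ to almost commute with $x$.
3. These low spectral parts are large in every summand of $D$. Hence approximate kernels of $x$ and $x^*$ can be chosen equivalent in $D$, and the same argument proves both rank statements.

The tower algebra is that of [OP, W], left inside the ultrapower. Inequality (4) below is a projection case of a lemma in [Ph, §1], also used in [W]. The final matrix perturbation is a familiar device from tracial approximation; see [Lin, W]. The moment computation in Proposition 2 is the usual Følner proof of Szegő-type limit theorems; see [Ll]. All of these steps are proved here.

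## 2. Standard facts

We use the following background.

**Cuntz comparison** ([KR, §2], [Ph, §1]). Let $a,b\ge0$.

- If $a\le b$, then $a\precsim b$. Also $a+b\precsim a\oplus b$.
- If $\|a-b\|<\varepsilon$, then $(a-\varepsilon)_+\precsim b$.
- For any $w$ and $t\ge0$, the elements $(w^*w-t)_+$ and $(ww^*-t)_+$ are Cuntz equivalent.
- A projection $q\precsim b$ is Murray–von Neumann equivalent to a projection in the hereditary subalgebra generated by $b$.
- If $a\precsim b$ and $\|a\|\le1$, then $\tau(a)\le d_\tau(b):=\lim_k\tau(b^{1/k})$.

**Ranks** ([BP], [Ri], [Bl, V.3]). Stable rank one means that the invertible elements are dense. Real rank zero means that the invertible self-adjoint elements are dense among the self-adjoint elements. Both properties pass to matrix algebras, finite direct sums and corners. In a unital algebra of stable rank one, equivalent projections are unitarily equivalent.

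**Ultrapowers.** Projections lift to sequences of projections. One projection is subequivalent to another exactly when this holds for their lifts at $\omega$-almost all coordinates. Almost all coordinates of an invertible element are invertible.

It follows that (C) passes from $A$ to $A^\omega$. Indeed, a strict inequality valid for all traces of $A^\omega$ holds for all traces of $A$ at almost every coordinate. Otherwise the limit of violating traces would violate it.

It also follows that, when $z$ is a projection, the last Rokhlin condition gives $1-e\precsim z$ in $A^\omega$. Indeed, a projection lift of $1-e$ is within $1/2$ of the given representative at almost every coordinate.

**Amenability** ([PR]). The full and reduced twisted crossed products agree. Thus the conditional expectation $E\colon B\to A$, given by $E(\sum a_g\lambda_g)=a_1$, is faithful.

The next lemma is also standard.

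**Lemma 1.** *(a) Real rank zero implies (I).*

*(b) If $A$ is simple, unital and infinite-dimensional and satisfies (I), then for each $N\ge 1$ there is a nonzero projection $z\in A$ with $\tau(z)\le1/N$ for all $\tau\in T(A)$.*

*Proof.* (a) Choose a positive $b$ with finite spectrum and $\|a-b\|<\varepsilon/2$. Then $(a-\varepsilon)_+\precsim(b-\varepsilon/2)_+\precsim a$. The middle element is Cuntz equivalent to its support projection.

(b) Choose $N$ orthogonal nonzero positive elements $a_j\in A$. Any two nonzero positive elements $a,b$ have a common nonzero Cuntz lower bound: by simplicity there is a nonzero $w\in aAb$, and $w^*w$ will do. Together with (I), this gives a nonzero projection $z\in A$ with $z\precsim a_j$ for all $j$. Then $N\tau(z)\le\sum_jd_\tau(a_j)\le1$. ∎

## 3. The towers

From now on assume the hypotheses of the theorem. Let $B_0\subset B$ be the dense \*-algebra of finite sums $\sum a_g\lambda_g$.

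**Proposition 2.** *For $n\ge2$ there are nonzero C\*-subalgebras $D_n\subset B^\omega$, each isomorphic to a finite direct sum of matrix algebras over $A$, and projections $p_n\in D_n$ and $r_n\in M_2(D_n)$, with the following properties.*

*(i) For each $x\in B_0$, the element $x_n:=p_nxp_n$ belongs to $D_n$ for all large $n$.*

*(ii) $1-p_n\precsim r_n$ over $B^\omega$, and $\tau(r_n)\le2/n$ for all $\tau\in T(D_n)$.*

*(iii) For each sequence $\tau_n\in T(D_n)$, there is a faithful $\sigma\in T(B)$ such that*
$$\lim_{n\to\omega}\tau_n(f(x_n))=\sigma(f(x))\qquad(x=x^*\in B_0,\ f\in C(\mathbb R)).$$
*Here $f(x_n)$ is computed in $p_nD_np_n$.*

*Proof.* Choose increasing finite symmetric sets $K_n\ni1$ with union $G$. Fix $n$ and drop it from the notation. Traces on $A$ are faithful and $T(A)$ is compact. So Lemma 1(b), applied twice, gives nonzero projections $z,z'\in A$ with
$$2\tau(z')<\tau(z)\le1/n\qquad(\tau\in T(A)).$$
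Apply the tracial Rokhlin property to $(K^2,1/n,z')$, and discard empty or zero towers. Since $e$ commutes with $z$ and $1-e\precsim z'$, every $\rho\in T(A^\omega)$ satisfies
$$\rho(ze)\ge\rho(z)-\rho(1-e)\ge\rho(z)-\rho(z')>\rho(z')\ge\rho(1-e).$$
Thus $e\neq0$, and (C) for $A^\omega$ gives
$$1-e\precsim ze.\tag{1}$$

The partial isometries $\lambda_ge_i$, for $g\in S_i$, have orthogonal range projections $e_{i,g}$. Their initial projections $e_i$ commute with $A$. Hence
$$\bigoplus_iM_{S_i}(A)\longrightarrow B^\omega,\qquad (a^i_{g,h})\longmapsto\sum_{i,g,h}\lambda_g\,a^i_{g,h}e_i\,\lambda_h^*$$
is a \*-homomorphism. It is injective because $A$ is simple. Let $D$ be its image, whose unit is $e$.

If $a\in A$ and $g,kg\in S_i$, then
$$a\lambda_ke_{i,g}=\lambda_{kg}\,\alpha_{kg}^{-1}\big(a\,u(k,g)\big)e_i\,\lambda_g^*.\tag{2}$$
This is a matrix in $D$ supported at the single position $(kg,g)$. Taking $k=1$ shows that $a\mapsto ae$ is a unital \*-homomorphism $A\to D$. Consequently $\tau(ze)\le1/n$ for all $\tau\in T(D)$.

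Put
$$p=\sum_i\sum_{g:\,Kg\subset S_i}e_{i,g},\qquad p'=\sum_i\sum_{g:\,K^2g\subset S_i}e_{i,g},\qquad r=(e-p)\oplus ze.$$
Then $p'\le p\le e$. The levels of each tower are equivalent in $D$, and $p'$ omits at most a fraction $1/n$ of them. So $\tau(e-p')\le1/n$ for all $\tau\in T(D)$. With (1), this proves (ii).

By (2), every $y\in B_0$ supported in $K$ satisfies
$$yp\in D,\qquad yp'=pyp'.\tag{3}$$
The first relation proves (i).

For (iii), restore the index $n$ and define
$$\sigma(x)=\lim_{n\to\omega}\tau_n(x_n)\qquad(x\in B_0).$$
This is a unital contractive linear functional, so it extends to a state on $B$. For $x,y\in B_0$ and large $n$, (3) gives $x_ny_np_n'=(xy)_np_n'$. By induction, $(x_n)^jp_n'=(x^j)_np_n'$ for each fixed $j$ and large $n$.

Since $\tau_n(p_n')\to1$, multiplying a bounded sequence by $p_n'$ does not change its limiting trace. Therefore
$$\sigma(xy)=\lim_{n\to\omega}\tau_n(x_ny_n)=\sigma(yx),\qquad \sigma(x^j)=\lim_{n\to\omega}\tau_n\big((x_n)^j\big).$$
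So $\sigma$ is a trace, and polynomial approximation gives the formula in (iii).

Finally, if $k\ne1$ and $n$ is large, then $(a\lambda_k)_n$ has zero diagonal by (2), so $\tau_n$ vanishes on it. Thus $\sigma=\sigma\circ E$. Both $E$ and $\sigma|_A$ are faithful, so $\sigma$ is faithful. ∎

Each $D_n$ satisfies (C) and (I), as one sees summand by summand. We use this in the following form.

**Lemma 3.** *For large $n$, let $q_n$ be projections and $b_n$ positive contractions in matrix algebras of fixed size over $D_n$. Suppose that*
$$\lim_{n\to\omega}\tau_n(q_n)<\lim_{n\to\omega}\tau_n(b_n)$$
*for every sequence $\tau_n\in T(D_n)$. Then, for $\omega$-almost all $n$, we have $\tau(q_n)<\tau(b_n)$ for all $\tau\in T(D_n)$, and $q_n\precsim b_n$ over $D_n$.*

*Proof.* Choose $\tau_n$ to minimize $\tau(b_n)-\tau(q_n)$. The minimum is positive for almost all $n$. For such an $n$, there is $\eta>0$ with $\tau(q_n)<\tau((b_n-\eta)_+)$ for all $\tau$. By (I), choose a projection $q'$ with $(b_n-\eta)_+\precsim q'\precsim b_n$. Then $\tau(q_n)<\tau(q')$ for all $\tau$, and (C) gives $q_n\precsim q'\precsim b_n$. ∎

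## 4. Proof of part 1

**Comparison.** Let $P,Q\in M_m(B)$ be projections with $\sigma(P)<\sigma(Q)$ for all $\sigma\in T(B)$. By compactness, choose $0<\varepsilon<1/3$ such that
$$\sigma(P)+6m\varepsilon<\sigma(Q)\qquad(\sigma\in T(B)).$$
Choose positive contractions $x,y\in M_m(B_0)$ with $\|x-P\|<\varepsilon$ and $\|y-Q\|<\varepsilon$. For large $n$, their entrywise compressions $x_n,y_n$ lie in $M_m(D_n)$. Put $b_n=(y_n-\varepsilon)_+$. By (I), there are projections $q_n\in M_m(D_n)$ with
$$h_n:=\big(x_n-(1-2\varepsilon)\big)_+\precsim q_n\precsim\big(x_n-(1-3\varepsilon)\big)_+.$$

On $[0,1]$, the indicator function of $(1-3\varepsilon,1]$ is at most $t+3\varepsilon$. Hence $\tau(q_n)\le\tau(x_n)+3m\varepsilon$ for $\tau\in T(D_n)$. Also $\tau(b_n)\ge\tau(y_n)-m\varepsilon$. Given any sequence $\tau_n\in T(D_n)$, apply (iii) with $f(t)=t$ to the diagonal entries of $x$ and $y$. We get
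$$\lim_{n\to\omega}\tau_n(q_n\oplus r_n^{\oplus m})\le\sigma(P)+4m\varepsilon<\sigma(Q)-2m\varepsilon\le\lim_{n\to\omega}\tau_n(b_n).$$
By Lemma 3, we can fix $n$ with $q_n\oplus r_n^{\oplus m}\precsim b_n$. Write $p=p_n\otimes1_m$.

Apply the scalar inequality $\varepsilon\le(t-(1-\varepsilon))_++(1-t)$ to $PpP$, in the corner with unit $P$. It gives
$$\varepsilon P\le\big(PpP-(1-\varepsilon)\big)_++P(1-p)P,$$
and hence
$$P\precsim\big(pPp-(1-\varepsilon)\big)_+\oplus(1-p).\tag{4}$$
Since $\|pPp-h_n\|<1-\varepsilon$ and $\|y_n-pQp\|<\varepsilon$, we obtain
$$P\precsim h_n\oplus(1-p)\precsim q_n\oplus r_n^{\oplus m}\precsim b_n\precsim pQp\precsim Q$$
over $B^\omega$. Passing to a coordinate gives $P\precsim Q$ over $B$.

**Simplicity.** Let $J$ be a nonzero closed ideal of $B$, and let $b\in J$ be positive of norm one. Choose a positive contraction $y\in B_0$ with $\|y-b\|<1/2$, so that $(y-1/2)_+\ne0$. By (iii) and Lemma 3 with $q_n=0$, some $b_n=(y_n-1/2)_+$ has positive value under every trace of $D_n$. It is therefore nonzero in each simple summand of $D_n$.

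Since $b_n\precsim b$, the closed ideal $J^\omega$ of $B^\omega$ contains $b_n$, and hence all of $D_n$. By (ii) it also contains $1-p_n$. Thus $1\in J^\omega$, so $J$ contains an invertible element and $J=B$. ∎

## 5. Proof of parts 2 and 3

Let $x\in B_0$ and $\varepsilon>0$; in part 2, take $x$ self-adjoint. It suffices to find an invertible element of $B^\omega$ at distance less than $4\varepsilon$ from $x$, self-adjoint in part 2. A suitable coordinate then gives such an element of $B$.

We may assume that $x$ is not invertible. By (iii), $B$ has a faithful trace, so its one-sided invertible elements are invertible. Thus neither $x^*x$ nor $xx^*$ is invertible.

**Step 1: approximate kernels in the tower algebra.** Let $f(t)=(1-|t|/\varepsilon^2)_+$. The positive elements $f(x^*x)$ and $f(xx^*)$ are nonzero, so every faithful trace is positive on them. By (ii), (iii) and Lemma 3, there is an $n$ such that, dropping the index, $pxp\in D$ and
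$$r\precsim f(px^*xp),\qquad r\precsim f(pxx^*p)\qquad\text{over }D.$$
Choose projections $s,s'\in pDp$, both equivalent to $r$ over $D$, in the hereditary subalgebras generated by $f(px^*xp)$ and $f(pxx^*p)$ respectively. Since $f$ vanishes on $[\varepsilon^2,\infty)$,
$$\|xs\|^2=\|s(px^*xp)s\|\le\varepsilon^2,\qquad \|s'x\|^2=\|s'(pxx^*p)s'\|\le\varepsilon^2.$$

**Step 2: aligning the kernels.** In part 2, take $s'=s$ and $w=1$. In part 3, $pDp$ has stable rank one, so it contains a unitary $w_0$ with $w_0s'w_0^*=s$; put $w=w_0+1-p$. In both cases, $y=wx$ satisfies
$$pyp\in D,\qquad\|ys\|\le\varepsilon,\qquad\|sy\|\le\varepsilon.$$

**Step 3: an invertible perturbation.** Put $q=p-s$. The corner $qDq$ has real rank zero in part 2 and stable rank one in part 3. Choose $d$ invertible in $qDq$, and self-adjoint in part 2, with $\|d-qyq\|<\varepsilon$. (Here and below, zero corners are omitted.)

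Since $1-p\precsim r\sim s$, there is $v\in B^\omega$ with $v^*v=1-p$ and $s_0:=vv^*\le s$. Define
$$y'=(1-s)y(1-s)+(d-qyq)+\varepsilon(v+v^*+s-s_0).$$
Then $\|y-y'\|<2\varepsilon+\varepsilon+\varepsilon=4\varepsilon$, and $y'$ is self-adjoint in part 2. With respect to the decomposition $1=(1-p)+q+s_0+(s-s_0)$,
$$y'=\begin{pmatrix}*&*&\varepsilon v^*&0\\ *&d&0&0\\ \varepsilon v&0&0&0\\ 0&0&0&\varepsilon(s-s_0)\end{pmatrix}.$$
Left multiplication by the unitary $v+v^*+p-s_0$ interchanges the first and third rows. The result is lower triangular, with diagonal entries
$$\varepsilon(1-p),\qquad d,\qquad\varepsilon s_0,\qquad\varepsilon(s-s_0).$$
Each is invertible in its corner, so $y'$ is invertible. Thus $w^*y'$ is the required approximation to $x$. ∎

## References

[Ar] D. Archey, *Crossed product C\*-algebras by finite group actions with the tracial Rokhlin property*, arXiv:0902.2865.

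[Bl] B. Blackadar, *Operator Algebras*, Springer, 2006.

[BP] L. G. Brown and G. K. Pedersen, *C\*-algebras of real rank zero*, J. Funct. Anal. 99 (1991).

[ELNW] G. A. Elliott, C. G. Li, Z. Niu and Q. Wang, *Weak tracial approximation and a weak Rokhlin property for C\*-dynamical systems*, arXiv:2610.37558.

[HO] I. Hirshberg and J. Orovitz, *Tracially $\mathcal Z$-absorbing C\*-algebras*, J. Funct. Anal. 265 (2013).

[KR] E. Kirchberg and M. Rørdam, *Non-simple purely infinite C\*-algebras*, Amer. J. Math. 122 (2000).

[Lin] H. Lin, *Tracially AF C\*-algebras*, Trans. Amer. Math. Soc. 353 (2001).

[Ll] F. Lledó, *On spectral approximation, Følner sequences and crossed products*, arXiv:1008.1151.

[OP] H. Osaka and N. C. Phillips, *Stable and real rank for crossed products by automorphisms with the tracial Rokhlin property*, Ergodic Theory Dynam. Systems 26 (2006); arXiv:math/0409168.

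[Ph] N. C. Phillips, *Large subalgebras*, arXiv:1408.5546.

[PR] J. A. Packer and I. Raeburn, *Twisted crossed products of C\*-algebras*, Math. Proc. Cambridge Philos. Soc. 106 (1989).

[Ri] M. A. Rieffel, *Dimension and stable rank in the K-theory of C\*-algebras*, Proc. London Math. Soc. 46 (1983).

[W] Q. Wang, *The tracial Rokhlin property for actions of amenable groups on C\*-algebras*, arXiv:1410.8170.
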